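\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\veps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}

\title{Least-squares estimation for bifurcating autoregressive processes with arbitrary parameters and arbitrary missing data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an asymmetric bifurcating autoregressive process observed on an arbitrary set of cells, independent of the process. Under a second moment condition, we prove that the least-squares estimator is strongly consistent for every value of the parameters, as soon as infinitely many mother--daughter pairs of each type are observed. With a moment of order $p>2$, the squared error is $o((\log\lambda)^\gamma/\lambda)$ for all $\gamma>2/p$, where $\lambda$ is the smallest eigenvalue of the design matrix. The exponent $2/p$ is optimal. In the stable case, we also prove a law of the iterated logarithm with its exact constant and a quadratic strong law, on every subtree and with two moments only.
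\end{abstract}

\section{Introduction}

A bifurcating autoregressive (BAR) process describes a trait that is handed down, with noise, along a binary genealogy. Cowan and Staudte \cite{CS} proposed the model for cell lineages, and Guyon \cite{Guy} studied its asymmetric version. Cell $k\ge1$ divides into cells $2k$ and $2k+1$, whose traits are
\begin{equation}\label{bar}
X_{2k}=a+bX_k+\veps_{2k},\qquad X_{2k+1}=c+dX_k+\veps_{2k+1}.
\end{equation}
The problem is to estimate $\theta=(a,b,c,d)^t$ from a single genealogy.

\smallskip

Bercu, de Saporta and G\'egout-Petit \cite{BSG} analysed the least-squares estimator on the complete tree by martingale methods. Since real lineages are incomplete, Delmas and Marsalle \cite{DM} modelled the available cells by a Galton--Watson tree, and de Saporta, G\'egout-Petit and Marsalle \cite{SGM} by a two-type Galton--Watson tree. The main theorem of \cite{SGM} makes three assumptions: the observed tree is a supercritical Galton--Watson tree, $0<\max(|b|,|d|)<1$, and the noise has eight moments. On survival, it gives a squared error $O(\log N/N)$ for a sample of size $N$, and a quadratic strong law.

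Later work includes random coefficients \cite{BB,SGM2}. In \cite{SGM2}, stability is only required on average, and the rate is $o((\log N)^\gamma/N)$ for $\gamma>1/2$, on a one-type Galton--Watson tree and with sixteen moments. Bitseki Penda, Djellout and Guillin \cite{BDG} proved a law of the iterated logarithm for geometrically ergodic bifurcating Markov chains on the complete tree. All these results rely on the convergence of the normalized design matrix.

\smallskip

The present paper removes the three assumptions of \cite{SGM} together. The observed set is arbitrary, $\theta$ is any point of $\dR^4$, and two moments suffice for consistency. The design matrix then has no limit in general, and its extreme eigenvalues $\lambda_{\min}$ and $\lambda_{\max}$ may grow at unrelated speeds.

The general theory of regression does not cover this situation. For a deterministic design, $\lambda_{\min}\to\infty$ implies strong consistency \cite{LRW}. For a design that depends on past noise, Lai and Wei \cite{LW} obtained the rate $O(\log\lambda_{\max}/\lambda_{\min})$, and showed that consistency can fail when this ratio does not tend to zero. Ordinary autoregressions are known to be consistently estimated without stability \cite{LW2,Nie}. But with missing data the ratio of Lai and Wei can be unbounded, already for Gaussian noise (Proposition~\ref{sharp}(b)). We show that for BAR processes $\lambda_{\max}$ can be replaced by $\lambda_{\min}$ in their bound.

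The difficulty is that the numerator of the slope estimator is not a martingale, because the regressors are centred by their empirical mean. Our main step shows that it nevertheless satisfies Doob's maximal inequality. We centre the regressors at one well-chosen cell, and use the fact that regression coefficients multiply along its ancestral line.

\smallskip

Section~\ref{smodel} sets up the model and Section~\ref{sresults} states the results. Section~\ref{smart} reduces the problem to two estimates, proved in Sections~\ref{sdesign} and~\ref{smax}. Section~\ref{sstable} contains limit theorems for the stable case. The main results are proved in Section~\ref{sproofs}, and their sharpness in the Appendix.

\section{Joint model}\label{smodel}

\subsection{Bifurcating autoregressive processes}

Let $(X_k)$ satisfy \eqref{bar}, with any $\theta\in\dR^4$ and any real random variable $X_1$. The cells up to generation $\ell$ form the set $\dT_\ell=\{1,\dots,2^{\ell+1}-1\}$, and the mother of $k$ is $[k/2]$. As in \cite[Section 8.3]{SGM}, we reveal the noise one pair of sisters at a time:
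\[
\cG_k=\sigma(X_1,\veps_2,\dots,\veps_{2k+1}),\qquad k\ge0 .
\]
\begin{description}
\item[(N.1)] There are constants $|\rho|<\sigma^2$ such that, for all $k\ge1$ and given $\cG_{k-1}$, the variables $\veps_{2k}$ and $\veps_{2k+1}$ have mean $0$, variance $\sigma^2$ and covariance $\rho$.
\item[(N.2)] There are $p\ge2$ and a variable $\Xi\ge0$ with $\dE\,\Xi^p<\infty$ such that, for all $k\ge1$ and $t>0$,
\[
\dP\big(\max(|\veps_{2k}|,|\veps_{2k+1}|)>t\mid\cG_{k-1}\big)\le\dP(\Xi>t)\quad\text{a.s.}
\]
\end{description}
For i.i.d.\ pairs independent of $X_1$, (N.2) just asks for a moment of order $p$. The noise assumptions of \cite{SGM} imply (N.1), and by Markov's inequality they imply (N.2) for every $p<8$.

\subsection{Observation process}

Set $\delta_k=1$ if cell $k$ is observed and $\delta_k=0$ otherwise, and let $\dT_\ell^*=\{k\in\dT_\ell:\delta_k=1\}$. Our only standing assumption is the following.
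\begin{description}
\item[(I)] The sequence $(\delta_k)$ is independent of $(X_k)$.
\end{description}
In particular, the pattern may be any deterministic one, and a missing cell may have observed descendants. Some statements concern subtrees, that is, they assume
\begin{description}
\item[(T)] $\delta_1=1$, and $\max(\delta_{2k},\delta_{2k+1})\le\delta_k$ for all $k$.
\end{description}
The model of \cite{SGM} is the following special case of (T).
\begin{description}
\item[(GW)] Each observed cell draws its set of observed daughters independently, from a law depending only on its parity. The mean matrix has positive entries and dominant eigenvalue $\pi>1$.
\end{description}
Under (GW), $|\dT_\ell^*|/\pi^\ell$ has a positive finite limit a.s.\ on survival; see \cite[Section 2.2]{SGM}.

\section{Least-squares estimation}\label{sresults}

\subsection{Definition of the estimators}

Write $\theta^0=(a,b)^t$ and $\theta^1=(c,d)^t$. For $i\in\{0,1\}$, set
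\[
\cA_\ell^i=\{k\in\dT_{\ell-1}:\delta_k\delta_{2k+i}=1\},\qquad N_\ell^i=|\cA_\ell^i|,\qquad
S_\ell^i=\sum_{k\in\cA_\ell^i}\begin{pmatrix}1&X_k\\X_k&X_k^2\end{pmatrix}.
\]
The estimator $\wh\theta_\ell^{\,i}$ is a solution of
\[
S_\ell^i\,\wh\theta_\ell^{\,i}=\sum_{k\in\cA_\ell^i}X_{2k+i}\,(1,X_k)^t .
\]
We write $\wh\theta_\ell=(\wh a_\ell,\wh b_\ell,\wh c_\ell,\wh d_\ell)^t$. Under (T), this is the estimator of \cite{SGM}. Let $\lambda_\ell^i$ be the smallest eigenvalue of $S_\ell^i$, and let $\cI^i=\{N_\ell^i\to\infty\}$. Outside $\cI^i$, the estimator of $\theta^i$ is based on finitely many observations.

\subsection{Main results}

The first theorem holds for all parameters and all patterns.

\begin{Theorem}\label{thmain}
Assume \emph{(N.1)}, \emph{(N.2)} and \emph{(I)}, and let $\theta\in\dR^4$. Almost surely on $\cI^i$, we have $\lambda_\ell^i\to\infty$ and $\wh\theta_\ell^{\,i}\to\theta^i$. More precisely,
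\begin{equation}\label{rate}
\|\wh\theta_\ell^{\,i}-\theta^i\|^2=o\Big(\frac{(\log\lambda_\ell^i)^\gamma}{\lambda_\ell^i}\Big)
\end{equation}
for every $\gamma>2/p$ if $p>2$, and for every $\gamma>2$ if $p=2$. The squared error of the slope, $(\wh b_\ell-b)^2$ for $i=0$ and $(\wh d_\ell-d)^2$ for $i=1$, is
\begin{equation}\label{slope}
o\big((\log N_\ell^i)^\gamma/N_\ell^i\big)\qquad\text{for every }\gamma>2/p,\ p\ge2 .
\end{equation}
\end{Theorem}

With the noise of \cite{SGM}, every $\gamma>1/4$ is allowed. In the stable case we obtain the exact rate. Set $Q_\ell^i=(\wh\theta_\ell^{\,i}-\theta^i)^tS_\ell^i(\wh\theta_\ell^{\,i}-\theta^i)$.

\begin{Theorem}\label{thstable}
Assume \emph{(N.1)}, \emph{(N.2)} with $p=2$, \emph{(I)}, and $\max(|b|,|d|)<1$. Almost surely on $\cI^i$, both eigenvalues of $S_\ell^i$ are of exact order $N_\ell^i$, and
\begin{equation}\label{lil}
\limsup_{\ell\to\infty}\frac{Q_\ell^i}{\log\log N_\ell^i}\le2\sigma^2 .
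\end{equation}
Under \emph{(T)}, equality holds in \eqref{lil}, and, omitting the finitely many undefined terms,
\begin{equation}\label{qsl}
\lim_{L\to\infty}\frac1{\log N_L^i}\sum_{\ell\le L}\log\Big(\frac{N_\ell^i}{N_{\ell-1}^i}\Big)Q_\ell^i=2\sigma^2 .
\end{equation}
\end{Theorem}

To specialize to (GW), set $t_\ell=|\dT^*_{\ell-1}|$, define $S_\ell^{01}$ as $S_\ell^i$ but with the sum over $\cA_\ell^0\cap\cA_\ell^1$, and let
\[
\Sigma_\ell=\begin{pmatrix}S_\ell^0&0\\0&S_\ell^1\end{pmatrix},\qquad
\Gamma_\ell=\begin{pmatrix}\sigma^2S_\ell^0&\rho S_\ell^{01}\\\rho S_\ell^{01}&\sigma^2S_\ell^1\end{pmatrix}.
\]
Proposition 4.2 of \cite{SGM} states that under the assumptions of that paper, which cover i.i.d.\ Gaussian pairs and $X_1=0$,
\begin{equation}\label{gwlim}
\Sigma_\ell/t_\ell\to\Sigma,\qquad\Gamma_\ell/t_\ell\to\Gamma\qquad\text{a.s.\ on survival.}
\end{equation}
Here $\Sigma$ is positive definite, and $\Sigma,\Gamma$ are explicit functions of $\theta$, $\sigma^2$, $\rho$ and the reproduction laws.

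\begin{Theorem}\label{thgw}
Assume \emph{(N.1)}, \emph{(N.2)} with $p=2$, \emph{(I)}, \emph{(GW)} and $0<\max(|b|,|d|)<1$. Almost surely on survival,
\begin{gather}
\limsup_{\ell\to\infty}\frac{t_\ell}{2\log\log t_\ell}\|\wh\theta_\ell-\theta\|^2=\lambda_{\max}(\Sigma^{-1}\Gamma\Sigma^{-1}),\label{gwlil}\\
\lim_{L\to\infty}\frac1L\sum_{\ell\le L}t_\ell\,(\wh\theta_\ell-\theta)^t\Sigma(\wh\theta_\ell-\theta)=4\sigma^2 .\label{gwqsl}
\end{gather}
\end{Theorem}

The arXiv version of \cite[Theorem 3.2]{SGM} prints an extra factor $(\pi-1)/\pi$ in \eqref{gwqsl}. Its Theorem 4.4, from which that formula is deduced, gives $4\sigma^2$.

\subsection{Sharpness of the results}

\begin{Proposition}\label{sharp}
\begin{enumerate}
\item[(a)] For every $p\ge2$ there is a model satisfying \emph{(N.1)}, \emph{(N.2)}, \emph{(I)} and \emph{(T)} in which \eqref{rate} and \eqref{slope} fail a.s.\ for every $\gamma<2/p$.
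\item[(b)] For every positive sequence $u_n\to0$ there is a Gaussian model on a deterministic subtree in which $N_\ell^0\to\infty$ and, along a subsequence of generations,
\[
|\wh a_\ell-a|/u_{N_\ell^0}\to\infty\ \text{in probability},\qquad \log\lambda_{\max}(S_\ell^0)/\lambda_\ell^0\to\infty\ \text{a.s.}
\]
\item[(c)] Assume \emph{(I)}, \emph{(T)} and $\max(|b|,|d|)<1$. If the noise pairs are i.i.d., centred and independent of $X_1$, and $\dE\veps_{2+i}^2=\infty$, then $N_\ell^i\|\wh\theta_\ell^{\,i}-\theta^i\|^2/\log\log N_\ell^i$ is a.s.\ unbounded on $\cI^i$.
\item[(d)] Without \emph{(I)}, consistency can fail on $\cI^0$, even for $\theta=0$ and Gaussian noise.
\end{enumerate}
\end{Proposition}

Thus the threshold $2/p$ is optimal in \eqref{slope} for all $p\ge2$, and in \eqref{rate} for all $p>2$. By (b), no rate in terms of the sample size holds for the intercepts. One gap remains: for $p=2$ and unstable parameters, we only know that the best threshold in \eqref{rate} lies between $1$ and $2$.

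\section{Martingale approach}\label{smart}

\subsection{Preliminaries}

By (I), we may condition on $(\delta_k)$ and $X_1$ and treat them as deterministic. We also enlarge the space and the filtration by independent uniform variables, one for each $k$. The randomized quantile transform and (N.2) then give $\cG_k$-measurable variables $\Xi_k$, distributed as $\Xi$, such that
\[
\max(|\veps_{2k}|,|\veps_{2k+1}|)\le\Xi_k,\qquad \Xi_k\text{ is independent of }\cG_{k-1}.
\]
Assumption (N.1) is unaffected.

Let $b_v=b$ for even $v$ and $b_v=d$ for odd $v$. If $u$ is $k$ or an ancestor of $k$, let $\Pi_{u,k}$ be the product of the $b_v$ along the path from $u$ (excluded) to $k$ (included). Otherwise let $\Pi_{u,k}=0$. Then
\begin{equation}\label{affine}
X_k=\dE X_k+\sum_{u\ge2}\Pi_{u,k}\veps_u .
\end{equation}
The variable $X_k$ is $\cG_{[k/2]}$-measurable, hence $\cG_{k-1}$-measurable.

For martingale differences $\Delta_k$ and $p\ge2$, the inequalities of Burkholder \cite[Theorem 2.10]{HH}, Doob and Minkowski give
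\begin{equation}\label{burk}
\Big\|\sup_n\Big|\sum_{k\le n}\Delta_k\Big|\Big\|_p^2\le C\sum_k\|\Delta_k\|_p^2 .
\end{equation}
Since $|\rho|<\sigma^2$, any deterministic combination $\Delta$ of $\veps_{2k}$ and $\veps_{2k+1}$ satisfies $|\Delta|\le C\|\Delta\|_2\,\Xi_k$. Hence $\|H\|_p\le C\|H\|_2$ for every affine function $H$ of the noise. These facts also hold conditionally on any $\cG_\tau$. In Sections~\ref{smart} to~\ref{smax}, constants depend only on $b,d,\sigma^2,\rho,p$ and the law of $\Xi$, and $C_K$ also depends on $K$.

\subsection{Reduction to two estimates}

Fix $i$ and work on $\cI^i$. List the elements of $\bigcup_\ell\cA_\ell^i$ as $k_1<k_2<\cdots$, and set $k_0=0$, $x_j=X_{k_j}$, $e_j=\veps_{2k_j+i}$. From now on $n$ counts observed pairs, and generation $\ell$ corresponds to $n=N_\ell^i$. We write $S_n$, $\lambda_n$, $Q_n$ for the quantities built from the first $n$ pairs. Let $\bar x_n$ be the mean of $x_1,\dots,x_n$, and
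\begin{gather*}
E_n=\sum_{j\le n}e_j,\qquad V_n=\sum_{j\le n}x_j^2,\qquad D_n=\sum_{j\le n}(x_j-\bar x_n)^2,\\
U_n=\sum_{j\le n}(x_j-\bar x_n)e_j,\qquad R_n=\min_{t\in\dR}\sum_{j\le n}(1-tx_j)^2 .
\end{gather*}
The sequences $(D_n)$ and $(R_n)$ are nondecreasing. When $D_n>0$, the errors on the intercept and on the slope are respectively
\begin{equation}\label{errors}
\frac{E_n}n-\frac{\bar x_nU_n}{D_n}\qquad\text{and}\qquad\frac{U_n}{D_n}.
\end{equation}
The diagonal entries of $S_n^{-1}$ are $1/R_n$ and $1/D_n$, and
\begin{equation}\label{Rn}
\frac1{R_n}=\frac{V_n}{nD_n}=\frac1n+\frac{\bar x_n^2}{D_n},\qquad\lambda_n\le\min(R_n,D_n)\le2\lambda_n .
\end{equation}
We have $U_1=0$ and, for $n\ge2$, the classical updating formulas
\begin{equation}\label{update}
\begin{split}
D_n-D_{n-1}&=\tfrac{n-1}n(x_n-\bar x_{n-1})^2,\\
U_n-U_{n-1}&=\tfrac{n-1}n(x_n-\bar x_{n-1})\big(e_n-\tfrac{E_{n-1}}{n-1}\big).
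\end{split}
\end{equation}
Finally, let $\Omega_K(n)$ be the event that $\sum_{j\le n'}\Xi_{k_j}^2\le Kn'$ for all $n'\le n$, and let $\Omega_K=\bigcap_n\Omega_K(n)$. By the strong law of large numbers, $\dP(\Omega_K)\to1$ as $K\to\infty$.

Theorem~\ref{thmain} rests on the next two propositions.

\begin{Proposition}\label{pdesign}
Almost surely, $\liminf D_n/n>0$ and $R_n\to\infty$. Moreover, there are $C$ and $\kappa\in(0,1]$ such that, for all $n$ and all $s\ge1$,
\begin{equation}\label{smallball}
\dP(V_n\le s)\le C\Big(\frac s{1+\dE V_n}\Big)^\kappa .
\end{equation}
\end{Proposition}

\begin{Proposition}\label{pmax}
For all $s>0$,
\[
\big\|\one_{\Omega_K}\sup\{|U_n|:D_n\le s\}\big\|_p\le C_K\sqrt s .
\]
\end{Proposition}

\section{Growth of the design matrix}\label{sdesign}

We start with an inequality of Paley--Zygmund type that needs only two moments.

\begin{Lemma}\label{lpz}
There is $\alpha\in(0,1)$ with the following property. Let $H=h+\sum_{u\ge2\tau+2}h_u\veps_u$ be a finite sum whose coefficients are $\cG_\tau$-measurable vectors of a Euclidean space. Then
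\[
\dP\big(\|H\|^2\ge\tfrac14\dE[\|H\|^2\mid\cG_\tau]\ \big|\ \cG_\tau\big)\ge\alpha .
\]
\end{Lemma}

\begin{proof}
Work conditionally on $\cG_\tau$ and normalize so that $\dE\|H\|^2=1$. Then $\|h\|^2+(\sigma^2-|\rho|)\sum\|h_u\|^2\le1$. For $u\in\{2k,2k+1\}$, let $\veps'_u$ be $\veps_u\one_{\{\Xi_k\le L\}}$ minus its conditional mean given $\cG_{k-1}$. Define $H'$ as $H$, with $\veps'$ in place of $\veps$. We have
\[
\dE\|H-H'\|^2\le2\,\dE[\Xi^2\one_{\{\Xi>L\}}]\sum\|h_u\|^2\le1/4
\]
for a large constant $L$. Since $|\veps'_u|\le2L$, inequality \eqref{burk} with exponent $4$, applied to each coordinate, gives $\dE\|H'\|^4\le C$. With $A=\{\|H\|^2\ge1/4\}$, it follows that
\[
\sqrt3/2\le\big(\dE[\|H\|^2\one_A]\big)^{1/2}\le1/2+(C\,\dP(A))^{1/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pdesign}]
\emph{Growth of $D_n$ and $R_n$.} Since $k_{3j}\ge k_{3j-2}+2$, the difference $x_{3j}-x_{3j-2}$ is $\veps_{k_{3j}}$ plus a $\cG_{[k_{3j}/2]-1}$-measurable variable. By Lemma~\ref{lpz}, its modulus is at least $\sigma/2$ with conditional probability at least $\alpha$. By the strong law for bounded martingale differences, this happens for a set of $j$ of lower density at least $\alpha$. As $D_n\ge\frac12\sum_{3j\le n}(x_{3j}-x_{3j-2})^2$, we get $\liminf D_n/n>0$.

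Suppose that $R_n\le R$ for all $n$. The sets $\{t:\sum_{j\le n}(1-tx_j)^2\le R\}$ are nonempty, decreasing and eventually compact, so they have a common point $t$. Clearly $t\ne0$. Then $D_n\le R/t^2$ for all $n$, a contradiction.

\smallskip
\emph{The remaining variance.} Let $H=(x_1,\dots,x_n)$, so that $V_n=\|H\|^2$. By \eqref{affine}, the martingale $H(k)=\dE[H\mid\cG_k]$ has increments
\[
\Delta_k=h_{2k}\veps_{2k}+h_{2k+1}\veps_{2k+1},\qquad h_u=(\Pi_{u,k_j})_{j\le n}.
\]
Put $v_k=\sum_{k'>k}\dE\|\Delta_{k'}\|^2$. The vector $h_u-bh_{2u}-dh_{2u+1}$ has norm at most $1$, and $\dE\|\Delta_k\|^2$ is comparable to $\|h_{2k}\|^2+\|h_{2k+1}\|^2$. Therefore $\dE\|\Delta_k\|^2\le C(1+\dE\|\Delta_{2k}\|^2+\dE\|\Delta_{2k+1}\|^2)$, and
\[
v_{k-1}\le C_0(1+v_k)\qquad(k\ge1).
\]

Fix $L\ge\max(100,4C_0)$. For each integer $t\ge0$ with $L^ts\le v_0$, let $\tau_t$ be the largest $k$ such that $v_k\ge L^ts$. Then
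\[
L^ts\le v_{\tau_t}\le2C_0L^ts .
\]
Set $\tau_{-1}=k_n$, so that $H(\tau_{-1})=H$. Let $f_t$ be the essential supremum of $\dP(\|H\|^2\le s\mid\cG_{\tau_t})$.

\smallskip
\emph{A recursion for $f_t$.} Let $t\ge1$ and condition on $\cG_{\tau_t}$. Since $v_{\tau_t}-v_{\tau_{t-1}}\ge L^ts/2$, Lemma~\ref{lpz} gives $\|H(\tau_{t-1})\|^2\ge L^ts/8$ with probability at least $\alpha$. On this event, $\|H\|^2\le s$ forces $\|H-H(\tau_{t-1})\|\ge\frac14\sqrt{L^ts}$. Then, for some $1\le l\le t$,
\[
\|H(\tau_{t-l-1})-H(\tau_{t-l})\|\ge2^{-l-2}\sqrt{L^ts}.
\]
This last event belongs to $\cG_{\tau_{t-l-1}}$, and has probability at most $32C_0(4/L)^l$ by Chebyshev's inequality. Hence
\[
f_t\le(1-\alpha)f_{t-1}+32C_0\sum_{l=1}^t(4/L)^lf_{t-l-1}.
\]
Put $\vartheta=1-\alpha/2$, and take $L$ so large that
\[
(1-\alpha)/\vartheta+32C_0\sum_{l\ge1}(4/L)^l\vartheta^{-l-1}\le1.
\]
Since $f_{-1},f_0\le1$, induction gives $f_t\le\vartheta^t$. Taking $t$ maximal, we obtain $\dP(V_n\le s)\le C(s/v_0)^{\kappa'}$ for some $\kappa'\in(0,1]$.

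\smallskip
\emph{Conclusion.} Let $\Lambda=1+\dE V_n=1+\|\dE H\|^2+v_0$. We may assume $\Lambda\ge100s$. If $v_0\ge\sqrt{s\Lambda}$, the last bound gives \eqref{smallball} with $\kappa=\kappa'/2$. Otherwise $\|\dE H\|^2\ge\Lambda/2$, so $V_n\le s$ forces $\|H-\dE H\|\ge\sqrt\Lambda/2$. This has probability at most $4v_0/\Lambda\le4\sqrt{s/\Lambda}$.
\end{proof}

\section{The maximal inequality}\label{smax}

\subsection{An inequality along one lineage}

\begin{Lemma}\label{lline}
Let $w$ be a cell, and let $\cU$ be a set of strict ancestors of $w$, all larger than $\tau$. For $u\in\cU$, let $u'$ be the daughter of $u$ on the path to $w$, and let $g_u=|\Pi_{u',w}|$. Then
\[
\Big(\sum_{u\in\cU}g_u\Big)^2\le C\sum_{v\in\cU}\dE[(X_v-X_w)^2\mid\cG_\tau].
\]
\end{Lemma}

\begin{proof}
Denote the sum on the right by $B$. The difference $X_v-X_w$ involves only the noise variables on the path to $w$, which are uncorrelated given $\cG_\tau$. The coefficient of $\veps_{u'}$ is $-\Pi_{u',w}$ if $u\ge v$, and $\Pi_{u',v}(1-\Pi_{v,w})$ if $u<v$. Let $\cU_1=\{v\in\cU:\Pi_{v,w}\in[1/2,2]\}$ and $\cU_2=\cU\setminus\cU_1$.

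If $v\in\cU_2$, then $|1-\Pi_{v,w}|\ge|\Pi_{v,w}|/2$. For $u<v$ we have $\Pi_{u',w}=\Pi_{u',v}\Pi_{v,w}$. So the coefficient of $\veps_{u'}$ has modulus at least $g_u/2$ for every $u\in\cU$, and
\[
B\ge\frac{\sigma^2}4|\cU_2|\sum_{u\in\cU_2}g_u^2\ge\frac{\sigma^2}4\Big(\sum_{u\in\cU_2}g_u\Big)^2 .
\]
If $v\in\cU_1$, then $b_{v'}\neq0$ and $g_v=\Pi_{v,w}/|b_{v'}|$ lies between two positive constants. Hence
\[
B\ge\sigma^2\sum_{u,v\in\cU_1,\ u\ge v}g_u^2\ge C^{-1}|\cU_1|^2\ge C^{-2}\Big(\sum_{u\in\cU_1}g_u\Big)^2.\qedhere
\]
\end{proof}

\subsection{A bound with a fixed horizon}

For $n_0<n$, set $U_{n_0,n}=\sum_{n_0<j\le n}(x_j-\bar x_n)e_j$.

\begin{Lemma}\label{lfixed}
Let $0\le n_0<N$ and $\tau=k_{n_0}$. Then
\[
\dE\Big[\one_{\Omega_K(N)}\max_{n_0<n\le N}|U_{n_0,n}|^p\ \Big|\ \cG_\tau\Big]\le C_K\,\dE[D_N\mid\cG_\tau]^{p/2}.
\]
\end{Lemma}

\begin{proof}
All expectations and norms are conditional on $\cG_\tau$. Put $\cD=\dE D_N$.

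\smallskip
\emph{Choice of a centre.} Since $\sum_{j,J\le N}(x_j-x_J)^2=2ND_N$, there is a $\cG_\tau$-measurable index $J\le N$ such that $H_j=x_j-x_J$ and $\eta_j=\|H_j\|_2$ satisfy
\[
\sum_{j\le N}\eta_j^2\le2\cD .
\]
For $k\ge\tau$, define the martingales
\[
H_j(k)=\dE[H_j\mid\cG_k],\qquad Y(k)=\dE[x_J\mid\cG_k],\qquad F(k)=\sum_{n_0<j\le N,\ k_j\le k}e_j,
\]
and write $\Delta$ for their increments. Let $y_k=\|\Delta Y(k)\|_2$ and $\nu(k)=|\{j\le N:k_j\le k\}|$. By \eqref{burk}, $\|F(k)\|_p^2\le C\nu(k)$.

For $k\ge k_j$ we have $\Delta H_j(k)=-\Delta Y(k)$. Also, in the notation of Lemma~\ref{lline} with $w=k_J$, we have $y_k=\sigma g_k$ if $k$ is a strict ancestor of $w$, and $y_k=0$ otherwise. These two facts give respectively
\begin{equation}\label{ybounds}
\sum_{k>\tau}\nu(k)y_k^2\le2\cD,\qquad\sum_{n_0<j\le N}y_{k_j}\le C\sqrt{\cD}.
\end{equation}

\emph{Decomposition.} For $j\le n$ we have $H_j(k_n)=x_j-Y(k_n)$, so that
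\[
x_j-\bar x_n=H_j(k_n)-\frac1n\sum_{j'\le n}H_{j'}(k_n).
\]
For $n_0<j\le n$, moreover, $H_j(k_n)=H_j(k_j-1)-\sum_{k=k_j}^{k_n}\Delta Y(k)$. Multiplying by $e_j$ and summing, we find
\begin{align*}
U_{n_0,n}={}&\sum_{n_0<j\le n}H_j(k_j-1)e_j-\sum_{\tau<k\le k_n}F(k-1)\Delta Y(k)\\
&-\sum_{n_0<j\le n}e_j\Delta Y(k_j)-\frac1n\sum_{j\le n}H_j(k_n)F(k_n).
\end{align*}
We show that on $\Omega_K(N)$ the maximum over $n$ of each of the four terms has $L^p$ norm at most $C_K\sqrt\cD$.

\smallskip
\emph{First two terms.} These are martingales, whose increments have $L^p$ norm at most $C\eta_j$ and $C\sqrt{\nu(k)}\,y_k$ respectively. The bound follows from \eqref{burk} and \eqref{ybounds}.

\smallskip
\emph{Third term.} On $\Omega_K(N)$, its modulus is at most
\[
C\sum_{n_0<j\le N}y_{k_j}\min(\Xi_{k_j}^2,Kj),
\]
a sum of independent variables. Its mean is at most $C\sqrt\cD$ by \eqref{ybounds}. Since $\min(\Xi^2,Kj)\le\sqrt{Kj}\,\Xi$ and $\nu(k_j)=j$, the centred sum has squared $L^p$ norm at most $CK\sum_j jy_{k_j}^2\le C_K\cD$.

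\smallskip
\emph{Fourth term.} Summation by parts gives
\[
H_j(k)F(k)=P_j(k)+\sum_{\tau<k'\le k}\Delta H_j(k')\Delta F(k'),
\]
where $P_j$ is the martingale started at $0$ with increments $H_j(k-1)\Delta F(k)+F(k-1)\Delta H_j(k)$. Let $P_j^*(n)=\max_{\tau\le k\le k_n}|P_j(k)|$, taken to be $0$ for $n\le n_0$, and let $[H_j]=\sum_{k>\tau}\Delta H_j(k)^2$. As $\sum_k\|\Delta H_j(k)\|_2^2\le\eta_j^2$, \eqref{burk} and Minkowski's inequality yield
\[
\|P_j^*(n)\|_p^2\le Cn\eta_j^2,\qquad\|[H_j]\|_{p/2}\le C\eta_j^2 .
\]
On $\Omega_K(N)$, the Cauchy--Schwarz inequality gives
\[
(H_j(k_n)F(k_n))^2\le2P_j^*(n)^2+2Kn[H_j].
\]
We now use $(\sum_{j\le n}z_j)^2\le2\sqrt n\sum_{j\le n}\sqrt j\,z_j^2$, as in the usual proof of Hardy's inequality, and group the values of $n$ into dyadic blocks. For every $n\le N$, the square of the fourth term is at most
\[
C\sum_{q\ge0}2^{-3q/2}\sum_{j\le2^q\wedge N}\sqrt j\,P_j^*(2^q\wedge N)^2+4K\sum_{j\le N}[H_j].
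\]
The $L^{p/2}$ norm of this variable is at most
\[
C\sum_{j\le N}\sqrt j\,\eta_j^2\sum_{q:\,2^q\ge j}2^{-q/2}+C_K\cD\le C_K\cD.\qedhere
\]
\end{proof}

\subsection{From the mean of $D_n$ to its value}

\begin{proof}[Proof of Proposition~\ref{pmax}]
We restart Lemma~\ref{lfixed} a geometric number of times. Set $n_0=0$ and, recursively,
\[
\cH_t=\cG_{k_{n_t}},\qquad n_{t+1}=\min\{n>n_t:\dE[D_n\mid\cH_t]>4s\}.
\]
The index $n_{t+1}$ is finite because $D_n\uparrow\infty$. It is $\cH_t$-measurable, so all the $k_{n_t}$ are stopping times. The events $B_t=\{D_{n_t}\le s\}\in\cH_t$ decrease. Lemma~\ref{lpz}, applied to the vector $(x_j-\bar x_{n_{t+1}})_{j\le n_{t+1}}$, gives
\begin{equation}\label{geom}
\dP(B_{t+1}\mid\cH_t)\le1-\alpha .
\end{equation}
Define the $\cH_{t+1}$-measurable variable
\[
Z_t=\one_{\Omega_K(n_{t+1})}\Big(\max_{n_t<n<n_{t+1}}\frac{|U_{n_t,n}|}{\sqrt s}+\Xi_{k_{n_{t+1}}}+\sqrt K+\frac{|E_{n_{t+1}}-E_{n_t}|}{\sqrt{n_{t+1}}}\Big),
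\]
where an empty maximum is $0$. By Lemma~\ref{lfixed} with $N=n_{t+1}-1$, and by \eqref{burk}, we have $\dE[Z_t^p\mid\cH_t]\le C_K$.

Suppose that $\Omega_K$ holds, that $n_t<n\le n_{t+1}$ and that $D_n\le s$. Then $B_t$ holds, and we claim that
\begin{equation}\label{stage}
|U_n-U_{n_t}|\le\sqrt s\sum_{t'\le t}Z_{t'} .
\end{equation}
For $n<n_{t+1}$, write $U_n-U_{n_t}=U_{n_t,n}-(\bar x_n-\bar x_{n_t})E_{n_t}$, the last term being absent if $t=0$. We have $n_t(\bar x_n-\bar x_{n_t})^2\le D_n\le s$ and $|E_{n_t}|/\sqrt{n_t}\le\sum_{t'<t}Z_{t'}$, which proves \eqref{stage}. For $n=n_{t+1}$, the one additional step contributes at most $\sqrt s\,(\Xi_{k_n}+\sqrt K)$ by \eqref{update}, and this is included in $Z_t$.

Summing \eqref{stage} over the successive stages, we get
\[
\one_{\Omega_K}\sup\{|U_n|:D_n\le s\}\le\sqrt s\sum_{t\ge0}\sum_{t'\le t}\one_{B_t}Z_{t'} .
\]
Apply \eqref{geom} at each stage before $t$ other than $t'$, and the moment bound at stage $t'$. This gives $\dE[\one_{B_t}Z_{t'}^p]\le C_K(1-\alpha)^{t-1}$, and Minkowski's inequality concludes.
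\end{proof}

\section{Limit theorems in the stable case}\label{sstable}

In this section $p=2$ and $\beta=\max(|b|,|d|)<1$. We let $k_1<k_2<\cdots$ be any deterministic sequence of cells, and put $x_j=X_{k_j}$ and $\phi_j=(1,x_j)^t$. Constants may now depend on $\theta$ and $X_1$. By \eqref{affine},
\[
x_j=\dE x_j+\sum_{r\ge0}g_{j,r}\xi_{j,r},\qquad\xi_{j,r}=\veps_{[k_j/2^r]},\qquad|g_{j,r}|\le\beta^r,
\]
with $\veps_0=\veps_1=0$. The means $\dE x_j$ are bounded.

\subsection{Law of large numbers}

\begin{Lemma}\label{llln}
For every bounded deterministic sequence $(w_j)$,
\[
\sum_{j\le n}w_j(\phi_j\phi_j^t-\dE\phi_j\phi_j^t)=o(n)\quad\text{a.s.}
\]
\end{Lemma}

\begin{proof}
We first show that, almost surely,
\begin{equation}\label{lagmax}
\sup_n\frac1n\sum_{j\le n}\xi_{j,r}^2\ \text{ is finite for all $r$, and is $O(r^3)$ as $r\to\infty$.}
\end{equation}
We have $|\xi_{j,r}|\le\Xi_{u(j)}$, where $u(j)=[k_j/2^{r+1}]$ and $\Xi_0$ is an extra independent copy of $\Xi$. The level sets of $u$ are intervals of length at most $2^{r+1}$. The running mean of $\Xi_{u(j)}^2$ is monotone on each interval, so only right endpoints matter.

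Sort the intervals into $r+2$ classes according to the integer part of $\log_2$ of their length. Within a class, lengths differ by a factor less than $2$. So the supremum in \eqref{lagmax} is at most twice the largest running mean of the i.i.d.\ variables $\Xi_u^2$ along one of the classes. By the maximal ergodic inequality, the latter exceeds $t$ with probability at most $(r+2)\dE\,\Xi^2/t$. Taking $t=r^3$ and using the Borel--Cantelli lemma proves \eqref{lagmax}.

By \eqref{lagmax} and Minkowski's inequality, the quadratic mean over $j\le n$ of $\sum_{r\ge r_0}g_{j,r}\xi_{j,r}$ tends to $0$ as $r_0\to\infty$, uniformly in $n$. The same holds in expectation. It is therefore enough to treat sums, with bounded deterministic weights, of
\[
\xi_{j,r},\qquad\xi_{j,r}\xi_{j,r'}\ \ (r<r'),\qquad\xi_{j,r}^2-\dE\xi_{j,r}^2 .
\]
Restrict $j$ to one residue class modulo $2^{r+1}$. Then $u(j)$ is strictly increasing, and all three sequences are martingale differences. The first two have brackets $O(n)$ by \eqref{lagmax}, so their sums are $o(n)$. For the third, split each term according to whether $\Xi_{u(j)}\le L$, and centre both parts conditionally. The bounded part has sum $o(n)$. The upper limit of the absolute mean of the other part is at most $C\,\dE[(1+\Xi^2)\one_{\{\Xi>L\}}]$, which tends to $0$ as $L\to\infty$.
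\end{proof}

\subsection{Law of the iterated logarithm}

The next proof follows the classical route of Hartman--Wintner truncation and Skorokhod embedding, as in \cite{Str} and \cite[Chapter 4]{HH}.

\begin{Lemma}\label{llil}
Let $Y_j=(u_j^t\phi_j)\veps_{2k_j}+(v_j^t\phi_j)\veps_{2k_j+1}$, where $u_j,v_j\in\dR^2$ are bounded and deterministic. Set $s_n^2=\sum_{j\le n}\dE Y_j^2$ and assume $\liminf s_n^2/n>0$. Then, almost surely,
\[
\sum_{j\le n}Y_j^2=s_n^2+o(n),\qquad\limsup_{n\to\infty}\frac{\sum_{j\le n}Y_j}{\sqrt{2s_n^2\log\log n}}=1 .
\]
The upper limit is still $1$ a.s.\ along any deterministic sequence $n_\ell\uparrow\infty$ with $n_{\ell+1}/n_\ell$ bounded.
\end{Lemma}

\begin{proof}
We have $|Y_j|\le C(1+|x_j|)\Xi_{k_j}$ and $|x_j|\le C+\sum_r\beta^r\Xi_{[k_j/2^{r+1}]}$, where the sum runs over distinct positive indices smaller than $k_j$. So the tails of all the $x_j$ and $Y_j$ are dominated by the tail of one square integrable variable. Consequently $x_j=o(\sqrt j)$ a.s., and
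\begin{equation}\label{hw}
\sum_jj^{-1/2}\,\dE[|Y_j|\one_{\{|Y_j|>\sqrt j\}}]<\infty,\qquad\sum_jj^{-2}\,\dE[Y_j^4\one_{\{|Y_j|\le\sqrt j\}}]<\infty .
\end{equation}
Write $\dE_j$ for the conditional expectation given $\cG_{k_j-1}$. Let $Y'_j$ be $Y_j\one_{\{|Y_j|\le\sqrt j\}}$ minus its $\dE_j$-mean. By \eqref{hw}, the martingale convergence theorem and Kronecker's lemma,
\[
\sum_{j\le n}|Y_j-Y_j'|=o(\sqrt n),\qquad\sum_{j\le n}(Y_j'^2-\dE_jY_j'^2)=o(n).
\]
Since $x_j=o(\sqrt j)$,
\[
0\le\dE_jY_j^2-\dE_jY_j'^2\le2\,\dE_j[Y_j^2\one_{\{|Y_j|>\sqrt j\}}]=o(1+x_j^2).
\]
Lemma~\ref{llln} gives $\sum_{j\le n}x_j^2=O(n)$ and $\sum_{j\le n}\dE_jY_j^2=s_n^2+o(n)$. Hence $\sum_{j\le n}Y_j'^2$ and $\sum_{j\le n}Y_j^2$ both equal $s_n^2+o(n)$.

By the Skorokhod embedding for martingales \cite[Theorem A.1]{HH}, a copy of $(\sum_{j\le n}Y'_j)_n$ can be written $(B(T_n))_n$, with $B$ a Brownian motion and $(T_n)$ nondecreasing. Moreover, the $T_j-T_{j-1}-Y_j'^2$ are martingale differences with second moments at most $C\,\dE Y_j'^4$. By \eqref{hw} again, $T_n=s_n^2+o(n)$. Strassen's functional law \cite{Str} then gives $B(T_n)-B(s_n^2)=o(\sqrt{n\log\log n})$. It remains to apply the law of the iterated logarithm for $B$, which holds along every deterministic sequence of times increasing to infinity with bounded ratios.
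\end{proof}

\section{Proof of the main results}\label{sproofs}

\subsection{Strong consistency and rates}

\begin{proof}[Proof of Theorem~\ref{thmain}]
Proposition~\ref{pdesign} and \eqref{Rn} show that $\lambda_n\to\infty$. It suffices to prove the rates on each $\Omega_K$. For integers $h\ge0$, put
\[
G_h=2^{-h/2}\sup\{|U_n|:D_n\le2^h\},\qquad G_h^*=\sum_{l\ge0}2^{-l/4}G_{h+l}.
\]
By Proposition~\ref{pmax}, $\one_{\Omega_K}G_h$ and $\one_{\Omega_K}G_h^*$ are bounded in $L^p$.

Let $\gamma>2/p$. Markov's inequality and the Borel--Cantelli lemma give $G_h^2=o(h^\gamma)$, so that
\[
(U_n/D_n)^2=o\big((\log D_n)^\gamma/D_n\big).
\]
In the same way, \eqref{burk} gives $(E_n/n)^2=o((\log n)^\gamma/n)$. The function $(\log t)^\gamma/t$ is eventually decreasing and $\liminf D_n/n>0$, so \eqref{slope} follows. In view of \eqref{errors} and \eqref{Rn}, it remains to show that
\begin{equation}\label{goal}
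(\bar x_nU_n/D_n)^2=o\big((\log R_n)^\gamma/R_n\big)
\end{equation}
for the values of $\gamma$ allowed in \eqref{rate}.

\smallskip
\emph{A pathwise bound.} Set $W_j=1+V_j$, $h(j)=\lceil\log_2W_j\rceil$ and $\zeta_j=G^*_{h(j)}$. Let $r=2^q$, $m=32r$, and
\[
\Theta_q=\zeta_m^2+\frac1m\sum_{j\le m}\zeta_j^2 .
\]
We claim that, for large $q$ and all $n$ with $r\le R_n<2r$,
\begin{equation}\label{pathwise}
(\bar x_nU_n/D_n)^2\le C\,\Theta_q/r .
\end{equation}
Note that $n\ge R_n\ge r$, and that $V_r\ge1$ for large $q$.

Suppose first that $n\le m$. Then $D_n=R_nV_n/n\ge W_n/64$. Since $D_n\le2^{h(n)}$, for each $j\le n$ we have
\[
|U_n|\le2^{h(n)/2}G_{h(n)}\le CW_n^{3/4}W_j^{-1/4}\zeta_j .
\]
Using the Cauchy--Schwarz inequality and $\sum_{j\le n}x_j^2W_j^{-1/2}\le2W_n^{1/2}$, we obtain
\[
\frac{|\bar x_nU_n|}{D_n}\le\frac C{rW_n^{1/4}}\sum_{j\le n}|x_j|W_j^{-1/4}\zeta_j\le\frac Cr\Big(\sum_{j\le m}\zeta_j^2\Big)^{1/2}.
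\]

Suppose now that $n>m$. Then $D_n=R_nV_n/n\le V_n/16$, so $V_n\le\frac{16}{15}n\bar x_n^2$, and \eqref{Rn} gives
\[
r\bar x_n^2\le D_n\le3r\bar x_n^2 .
\]
In particular $\sum_{j\le m}(x_j-\bar x_n)^2\le m\bar x_n^2/9$. By the triangle inequality, $\frac49m\bar x_n^2\le V_m\le\frac{16}9m\bar x_n^2$, and therefore $V_m/64\le D_n\le V_m$. Thus $|U_n|\le\sqrt{2W_m}\,\zeta_m$, and
\[
\frac{|\bar x_nU_n|}{D_n}\le\frac{|U_n|}{\sqrt{rD_n}}\le\frac{C\zeta_m}{\sqrt r}.
\]
This proves \eqref{pathwise}.

\smallskip
\emph{The size of $\Theta_q$.} Let $\bar h(j)=\log_2\dE W_j$. Markov's inequality for $h\ge\bar h(j)$, and \eqref{smallball} for $h<\bar h(j)$, give
\begin{equation}\label{window}
\dP(h(j)=h)\le C\,2^{-\kappa|h-\bar h(j)|}.
\end{equation}
If $p>2$, take $2\le p'<p$. By H\"older's inequality,
\[
\dE[\one_{\Omega_K}\zeta_j^{p'}]\le\sum_h\|\one_{\Omega_K}G_h^*\|_p^{p'}\,\dP(h(j)=h)^{1-p'/p}\le C_K .
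\]
So $\one_{\Omega_K}\Theta_q$ is bounded in $L^{p'/2}$, and $\Theta_q=o(q^\gamma)$ a.s.\ on $\Omega_K$ for $\gamma>2/p'$. We then let $p'\uparrow p$.

If $p=2$, \eqref{window} and the Borel--Cantelli lemma show that, for large $q$, we have $|h(j)-\bar h(j)|\le3q/\kappa$ for all $j\le m$. Then
\[
\zeta_j^2\le\sum_{h:\,|h-\bar h(j)|\le3q/\kappa}(G_h^*)^2,
\]
and the right side has expectation at most $C_Kq$ on $\Omega_K$. Hence $\Theta_q=o(q^\gamma)$ a.s.\ on $\Omega_K$ for $\gamma>2$. In both cases \eqref{pathwise} yields \eqref{goal}.
\end{proof}

\subsection{Exact rate and quadratic strong law}

\begin{proof}[Proof of Theorem~\ref{thstable}]
Let $M_n=\sum_{j\le n}\phi_je_j$ and $\bar S_n=\dE S_n$. The $x_j$ have bounded means and, for $j\ge2$, variances in $[\sigma^2,C]$. So both eigenvalues of $\bar S_n$ are of exact order $n$. Lemma~\ref{llln} gives $S_n=\bar S_n+o(n)$, whence
\[
Q_n=M_n^tS_n^{-1}M_n=(1+o(1))\,M_n^t\bar S_n^{-1}M_n .
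\]
Apply Lemma~\ref{llil} to $Y_j=\pm u^t\phi_je_j$, for $u$ in a countable dense subset of the unit circle. We get $M_n=O(\sqrt{n\log\log n})$ and
\[
\limsup_{n\to\infty}\frac{(u^tM_n)^2}{u^t\bar S_nu\,\log\log n}\le2\sigma^2 .
\]
These ratios are equicontinuous in $u$, and their supremum over $u$ is $M_n^t\bar S_n^{-1}M_n/\log\log n$. This proves \eqref{lil}.

Now assume (T) and write $n_\ell=N_\ell^i$. The number of observed cells in generation $\ell$ is at most one plus the number of cells of $\dT_{\ell-1}$ with two observed daughters. It is thus at most $1+n_\ell$, and
\begin{equation}\label{ratio}
n_{\ell+1}\le2n_\ell+1 .
\end{equation}
Since $Q_n\ge E_n^2/n$, the last assertion of Lemma~\ref{llil} with $Y_j=e_j$ gives equality in \eqref{lil}.

We turn to \eqref{qsl}. By Lemma~\ref{llil} and polarization, $\sum_{j\le n}\phi_j\phi_j^te_j^2=\sigma^2\bar S_n+o(n)$. Expanding $M_nM_n^t$, we find
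\begin{gather*}
M_n^t\bar S_n^{-1}M_n=2\sigma^2+o(1)+\tr(\bar S_n^{-1}I_n),\\
I_n=\sum_{j\le n}e_j(M_{j-1}\phi_j^t+\phi_jM_{j-1}^t)=O(n\log\log n).
\end{gather*}
Consider only those $\ell$ with $n_{\ell-1}\ge2$. The weights $\omega_\ell=\log(n_\ell/n_{\ell-1})$ are bounded by \eqref{ratio}, and $\omega_\ell/n_\ell\le1/n_{\ell-1}-1/n_\ell$. So the deterministic matrices $A_j=\sum_{\ell:\,n_\ell\ge j}\omega_\ell\bar S_{n_\ell}^{-1}$ satisfy $\|A_j\|\le C/j$. Exchanging sums,
\[
\sum_{\ell\le L}\omega_\ell\tr(\bar S_{n_\ell}^{-1}I_{n_\ell})=\sum_{j\le n_L}\tr\big(A_j(I_j-I_{j-1})\big)-\tr(A_{n_L+1}I_{n_L}).
\]
The last term is $O(\log\log n_L)$. The sum over $j$ is a locally square integrable martingale whose bracket at time $n$ is at most
\[
C\sum_{j\le n}j^{-2}\|M_{j-1}\|^2(1+x_j^2)=O(\log n\,\log\log n),
\]
by Abel summation and $V_n=O(n)$. By the strong law for martingales, this sum is $o(\log n_L)$. As $\sum_{\ell\le L}\omega_\ell=\log n_L+O(1)$, \eqref{qsl} follows.
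\end{proof}

\subsection{Galton--Watson observations}

\begin{proof}[Proof of Theorem~\ref{thgw}]
Let $(k_j)$ now list all observed cells. Apply Lemma~\ref{llln} with weights $\delta_{2k_j}$, $\delta_{2k_j+1}$ and their product. It shows that $\Sigma_\ell$ and $\Gamma_\ell$ differ by $o(t_\ell)$ from their expectations given the tree and $X_1$. These expectations depend on the noise only through $\sigma^2$ and $\rho$. Changing $X_1$ changes them by $o(t_\ell)$, since $\Pi_{1,k}\to0$. Comparing with Gaussian noise and $X_1=0$ on the same tree, we conclude that \eqref{gwlim} holds under our assumptions, for these matrices and for their expectations. Moreover $\Gamma\ge(\sigma^2-|\rho|)\Sigma$ is positive definite.

Write $\wh\theta_\ell-\theta=\Sigma_\ell^{-1}\mathbf M_\ell$. For nonzero $w=(u,v)\in\dR^2\times\dR^2$, the variable $w^t\mathbf M_\ell$ is the sum of Lemma~\ref{llil} at $n=t_\ell$, with $u_j=\delta_{2k_j}u$ and $v_j=\delta_{2k_j+1}v$. Here $s_{t_\ell}^2\sim t_\ell\,w^t\Gamma w$ and $t_{\ell+1}/t_\ell\to\pi$, so the lemma applies. Consequently, for each $w$,
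\[
\limsup_{\ell\to\infty}\sqrt{\frac{t_\ell}{2\log\log t_\ell}}\;w^t(\wh\theta_\ell-\theta)=\sqrt{w^t\Sigma^{-1}\Gamma\Sigma^{-1}w}\quad\text{a.s.}
\]
Letting $w$ range over a countable dense subset of the unit sphere gives \eqref{gwlil}.

Finally, the summand in \eqref{gwqsl} is $(1+o(1))(Q_\ell^0+Q_\ell^1)$. In \eqref{qsl} the weights tend to $\log\pi$, and $\log N_L^i\sim L\log\pi$. This proves \eqref{gwqsl}.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{sharp}}

In (a), (b) and (d) we take $X_1=0$ and i.i.d.\ variables $\veps_k$, and we use the notation of Section~\ref{smart} with $i=0$.

\smallskip
(a) Take $a=b=0$, $c=d=1$, and symmetric noise with $\dP(|\veps_2|>t)\sim t^{-p}(\log t)^{-2}$. Observe the line $1,2,4,\dots$. For each $s\ge1$, attach to its cell of generation $4^s$ a branch of $2^s$ consecutive odd cells, followed by one even leaf.

The line provides one pair per generation, with regressor and noise $(\veps_{2^t},\veps_{2^{t+1}})$. Branch $s$ provides one pair, in generation $\ell_s=4^s+2^s+1$. Its regressor is a.s.\ equivalent to $2^s$, by Chebyshev's inequality and the Borel--Cantelli lemma. Call its noise $e^{(s)}$. Thus $N_\ell^0\sim\ell$, $\bar x_n\to0$, and $D_n$ and $\lambda_n$ are of exact order $n$.

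Since $(1+|\veps_{2^t}|)(1+|\veps_{2^{t+1}}|)=o(\sqrt t)$ a.s., \eqref{update} shows that between generations $\ell_s-1$ and $\ell_s$ the numerator $U$ changes by
\[
(1+o(1))\,2^se^{(s)}+o(2^s).
\]
For $0<\gamma<2/p$, the second Borel--Cantelli lemma gives $(e^{(s)})^2>s^\gamma$ infinitely often. For such large $s$, at one of these two generations, $(\wh b_\ell-b)^2$ is at least a positive constant times $(\log\ell)^\gamma/\ell$.

\smallskip
(b) Take the same parameters and standard Gaussian noise. Observe the odd line $1,3,7,\dots$, whose cell of generation $t$ has trait $t+O(t^{2/3})$ a.s. Also observe the even daughters of its cells of generations $T_s\le t<T_s+m_s$, for $s\ge1$. Put $n_s=m_1+\dots+m_s$. Choose $m_s$ so large that $u_{n_s}^2n_{s-1}\to0$ and $\log n_s/n_{s-1}\to\infty$, and then choose $T_s\ge\max(m_s^2,s(T_{s-1}+m_{s-1}))$. Almost surely,
\[
\lambda_{n_s}\le R_{n_s}\le\sum_{j\le n_s}(1-x_j/T_s)^2\le(1+o(1))\,n_{s-1}+O(m_sT_s^{-2/3}),
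\]
and the last term tends to $0$. The $e_j$ are independent of all the regressors. So, given the regressors, the error on the intercept at $n=n_s$ is centred Gaussian with variance $1/R_{n_s}$. Since $\lambda_{\max}(S_n)\ge n$, both claims follow.

\smallskip
(c) The proof of \eqref{lagmax}, with first powers in place of squares, gives $\bar x_n=O(1)$ a.s. By the first normal equation, $E_n/n$ is the error on the intercept plus $\bar x_n$ times the error on the slope. So if the sequence in (c) were bounded, we would have $E_{n_\ell}=O(\sqrt{n_\ell\log\log n_\ell})$ for $n_\ell=N_\ell^i$. By \eqref{ratio}, this sequence has bounded ratios. By the converse law of the iterated logarithm for such subsequences \cite{Gut}, a sum of i.i.d.\ variables can satisfy this bound with positive probability only if their variance is finite.

\smallskip
(d) Take $\theta=0$ and standard Gaussian noise. Observe the odd line and the even daughters of $k_1,k_2,\dots$, where $k_j$ is the first cell of the line after $k_{j-1}$ with trait in $[2^{-j},2^{1-j})$. Then $\cI^0$ holds a.s., and $D_n\le V_n<2$. Given the regressors, the error on the slope is centred Gaussian with variance $1/D_n>1/2$, so it does not tend to $0$ in probability. \qed

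\end{document}
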